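\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{braket}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\QSEA}{\widetilde{\mbox{QS}}\widetilde{\mbox{EA}}}
\newcommand{\CSSRA}{\widetilde{\mbox{CS}}\widetilde{\mbox{SRA}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{The Capacity of Quantum Storage with Erasure-prone Entanglement Assistance: The Remaining Case, Hybrid Messages and Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum message is stored in $N$ quantum systems of unit size, with the help of $N_B$ maximally entangled pairs whose halves have size $\lambda_B$. It must be recoverable from any $K$ storage systems together with the decoder's halves of any $K_B$ pairs. Sun and Jafar found the capacity except on an interval of $\lambda_B$ values when $K<N/2$ and $N_B/2<K_B<N_B$. They conjectured that their inner bound is tight there, both for this problem and for its classical analogue with shared randomness. We prove both conjectures, so the two capacities are known, and equal, for all parameters. We then determine the full capacity region when a classical message is stored along with the quantum message, and show that it is the same for zero error and for vanishing error. We also determine this region when the entanglement may be precoded arbitrarily before the messages arrive: it is the region for erasure-free assistance of size $\max(2K_B-N_B,0)\lambda_B$. All converses come from one argument about set functions, which applies to quantum codes and to classical codes, linear or not.
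\end{abstract}

\section{Introduction}
Erasures are the basic failure model of distributed storage, and they are one of the few kinds of quantum noise for which fundamental limits can be found exactly. If a quantum message is spread over $N$ systems of unit size and must be recoverable from any $K$ of them, the quantum Singleton bound limits its size to $\max(2K-N,0)$. In particular, nothing can be stored once half of the systems may be lost. \emph{Entanglement assistance} (EA), shared in advance by the encoder and the decoder, removes this barrier \cite{BDH}. For EA that is never erased, Grassl, Huber and Winter \cite{GHW} bounded the tradeoff between the size of the message and the size of the EA. Mamindlapally and Winter \cite{MW} extended the bounds to \emph{hybrid} messages, which have a classical part and a quantum part. Space-sharing shows that these bounds are tight \cite{SJ,Yao}.

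Stored entanglement, however, can fail just as stored data can. Codes for imperfect EA are constructed in \cite{LaiBrun,GuoLi}, and a channel model in which the assistance may be missing altogether is studied in \cite{Pereg}. Sun and Jafar \cite{SJ} posed the capacity question for \emph{erasure-prone quantum storage with erasure-prone entanglement assistance}, denoted $\QSEA(N,K,N_B,K_B)$. Here the decoder's share of the entanglement consists of $N_B$ systems of size $\lambda_B$, of which only $K_B$ are sure to survive. They also introduced a classical problem with shared-randomness assistance, $\CSSRA(N,K,N_B,K_B)$, whose linear codes lift to quantum codes. They determined the capacity of both problems except when
\begin{align}
K<\frac N2,\qquad \frac{N_B}{2}<K_B<N_B,\qquad \frac{K}{2K_B}<\lambda_B<\frac{N-2K}{N_B}+\frac{K}{K_B},\label{eq:open}
\end{align}
and conjectured that in this range their inner bound is the capacity of both. For instance, their code for $(N,K,N_B,K_B)=(3,1,3,2)$ stores a message of size $1/2$ with $\lambda_B=5/6$, while their converse only excludes $\lambda_B<1/2$. They further asked whether converse bounds can be carried between the two problems, and what the capacity is if the EA systems may be precoded.

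Our first result (Theorem \ref{thm:main}) is that the conjecture is true, for the quantum problem and for the classical problem. In the example, $\lambda_B=5/6$ is necessary. We obtain the quantum statement as a cross-section of a larger one. Theorem \ref{thm:hybrid} gives, for all $N,K,N_B,K_B$, the exact tradeoff among the size of a classical message, the size of a quantum message and the size of the EA, whether the error is required to be zero or only to vanish. Theorem \ref{thm:pre} gives the same tradeoff for precoded EA. The link between the classical and quantum converses is Theorem \ref{thm:transfer}: a code for any of these problems yields a set function obeying one short list of axioms, and our bounds use only these axioms.

The new contributions are on the converse side. The optimal codes are combinations of the codes of \cite{SJ}, MDS codes and superdense coding.

\subsection{Notation}
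We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and $Q_{\cI}=(Q_i:i\in\cI)$. Juxtaposition of collections of systems denotes their union, and $Q=Q_{[N]}$, $B=B_{[N_B]}$. The symbols $\cK,\cK'$ always denote $K$-subsets of $[N]$, and $\cK_B,\cK_B'$ denote $K_B$-subsets of $[N_B]$. Throughout, $1\le K\le N$ and $0\le K_B\le N_B$. We abbreviate
\begin{align}
L=N-K,\qquad \ell=\min(K,L),\qquad L_B=N_B-K_B,\qquad D_B=K_B-L_B=2K_B-N_B .
\end{align}
Note that $K-\ell=(2K-N)^+$. When $D_B>0$ we also set
\begin{align}
\lambda^*=K-\frac{\ell L_B}{K_B}\in(0,K].
\end{align}

\section{Problem Statement}
\subsection{Preliminaries}
All systems are finite dimensional. The size of a system is the base-$q$ logarithm of its dimension (or of its alphabet size), and entropies are taken to base $q$. For disjoint quantum systems $X,Y,Z$, the von Neumann entropy satisfies strong subadditivity, $H(X|YZ)\le H(X|Y)$, and weak monotonicity, $H(X|Y)+H(X|Z)\ge0$ \cite{LR}. We also use data processing, the Araki--Lieb inequality, and the classical and quantum Fano inequalities \cite{NC}.

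\subsection{Problem Formulation: $\QSEA(N,K,N_B,K_B)$}
We add a classical message to the model of \cite{SJ} and allow a decoding error.

\subsubsection{Encoding and Decoding}
A scheme $\mathfrak S$ has integer parameters $\kappa\ge1$, $q\ge2$ and rates $(\lambda_M,\lambda_0,\lambda_B)$. The classical message $M$ has size $\kappa\lambda_M$ and the quantum message $Q_0$ has size $\kappa\lambda_0$. The EA is a tensor product of $N_B$ maximally entangled pairs $A_tB_t$, independent of the messages, where $A_t$ and $B_t$ have size $\kappa\lambda_B$. Given $M=m$, the encoder applies a quantum channel $\mathrm{ENC}_m$ to $Q_0A$, where $A=A_{[N_B]}$. Its output consists of the storage systems $Q_1,\dots,Q_N$, each of size $\kappa$. For each $\cK,\cK_B$, a decoder maps $Q_{\cK}B_{\cK_B}$ to a classical estimate $\widehat M$ and a quantum system $\widehat Q_0$.

To define the error, let $M$ be uniform and let $Q_0$ be in a maximally entangled state $\Phi$ with a reference system $R$. The \emph{error} of the scheme is the maximum over $\cK,\cK_B$ of
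\begin{align}
1-\mathrm{Tr}\Big[\sigma_{M\widehat MR\widehat Q_0}\Big(\sum_m\ket{m,m}\!\bra{m,m}\otimes\Phi\Big)\Big],
\end{align}
where $\sigma$ is the state after decoding. The error is zero exactly when every decoder recovers every $m$ and acts, together with the encoder, as the identity channel on $Q_0$. The schemes of \cite{SJ} are those with $\lambda_M=0$ and zero error.

A scheme with \emph{precoded EA} is defined in the same way, except that $AB_1\dots B_{N_B}$ may be in any state, chosen by the designer and independent of the messages. Each $B_t$ still has size $\kappa\lambda_B$, and the size of $A$ is unrestricted.

\subsubsection{Capacity Regions}
A triple $(\lambda_M,\lambda_0,\lambda_B)\in\mathbb R^3_{\ge0}$ belongs to $\cC_H^{v}$ if for every $\delta>0$ there is a scheme $\mathfrak S$ with error at most $\delta$ and
\begin{align}
\lambda_M(\mathfrak S)\ge\lambda_M-\delta,\qquad\lambda_0(\mathfrak S)\ge\lambda_0-\delta,\qquad\lambda_B(\mathfrak S)\le\lambda_B+\delta.\label{eq:ach}
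\end{align}
It belongs to $\cC_H$ if these schemes can be chosen with zero error. The regions $\cC_P^v$ and $\cC_P$ are defined likewise for precoded EA. Clearly $\cC_H\subseteq\cC_H^v\subseteq\cC_P^v$ and $\cC_H\subseteq\cC_P\subseteq\cC_P^v$. The region $\cC_Q$ of \cite{SJ} is the set of pairs $(\lambda_0,\lambda_B)$ obtained in this way from zero-error schemes with no classical message and no precoding. We write $\cC_H(N,K,N_B,K_B)$ when the parameters need to be shown.

\subsection{Problem Formulation: $\CSSRA(N,K,N_B,K_B)$}
In the classical problem of \cite{SJ}, the message $Y_0$ and the shared random variables $B_1,\dots,B_{N_B}$ are independent and uniform, of sizes $\kappa\lambda_0$ and $\kappa\lambda_B$. The stored variables $Y_1,\dots,Y_N$ have size $\kappa$ and are arbitrary functions of $Y_0$, $B$ and private randomness. A scheme is feasible if for all $\cK,\cK_B$,
\begin{align}
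H(Y_0\mid Y_{\cK}B_{\cK_B})&=0,\label{c:dec}\\
I(Y_0;Y_{[N]\setminus\cK}B_{[N_B]\setminus\cK_B})&=0,\label{c:sec}\\
H(B\mid Y_{[N]})&=0.\label{c:rec}
\end{align}
The region $\cC$ is the set of pairs $(\lambda_0,\lambda_B)$ obtained from feasible schemes as in \eqref{eq:ach}.

\section{Results}
\subsection{Capacity Characterizations}
As in \cite{SJ}, the parameters fall into three cases. In {\bf Case 1}, $D_B\le0$. In {\bf Case 2}, $D_B>0$ and $2K\ge N$. In {\bf Case 3}, $D_B>0$ and $2K<N$.

\begin{theorem}\label{thm:main}
For all $N,K,N_B,K_B$, we have $\cC_Q=\cC=\{(\lambda_0,\lambda_B)\in\mathbb R^2_{\ge0}:\lambda_0\le C(\lambda_B)\}$, where
\begin{align}
C(\lambda_B)=\begin{cases}
(2K-N)^+,&\text{Case 1},\\[3pt]
\min\{2K-N+D_B\lambda_B,\ \lambda^*\},&\text{Case 2},\\[3pt]
\min\left\{D_B\lambda_B,\ \ KD_B\dfrac{N-2K+N_B\lambda_B}{2K_B(N-2K)+KN_B},\ \ \lambda^*\right\},&\text{Case 3}.
\end{cases}\label{eq:cap}
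\end{align}
\end{theorem}

For hybrid messages, consider the following subsets of $\mathbb R^3_{\ge0}$. The last three are defined when $D_B>0$.
\begin{align}
\cH_{cut}&:& \lambda_0&\le(2K-N)^+\Big(1-\frac{\lambda_M}{K}\Big)+D_B^+\lambda_B,\label{b:cut}\\
\cH_\infty&:& \frac{\lambda_0}{\lambda^*}+\frac{N_B\lambda_M}{2KK_B}&\le1,\label{b:inf}\\
\cH_1&:& (N-2K)\Big(\lambda_M+\frac{2K_B}{D_B}\lambda_0-K\Big)&\le KN_B\Big(\lambda_B-\frac{\lambda_0}{D_B}\Big),\label{b:1}\\
\cH_2&:& \frac{\lambda_0}{\lambda^*}+\frac{N_B\lambda_M}{2KK_B}&\le\frac{N_B}{2K_B}+\frac{D_B}{2K_B}\cdot\frac{\lambda_0+N_B\lambda_B}{N}.\label{b:2}
\end{align}

\begin{theorem}\label{thm:hybrid}
For all $N,K,N_B,K_B$, we have $\cC_H=\cC_H^v=\cH$, where
\begin{align}
\cH=\begin{cases}
\cH_{cut}\cap\{\lambda_M\le K\},&\text{Case 1},\\
\cH_{cut}\cap\cH_\infty\cap\cH_2,&\text{Case 2},\\
\cH_{cut}\cap\cH_\infty\cap\cH_1\cap\cH_2,&\text{Case 3}.
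\end{cases}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:pre}
For all $N,K,N_B,K_B$, the capacity regions with precoded EA are
\begin{align}
\cC_P=\cC_P^v=\big\{(\lambda_M,\lambda_0,\lambda_B)\in\mathbb R^3_{\ge0}:\ (\lambda_M,\lambda_0,D_B^+\lambda_B)\in\cC_H(N,K,1,1)\big\}.
\end{align}
\end{theorem}

The three theorems are proved in Section \ref{sec:proofs}. We first comment on them.
\begin{enumerate}
\item \emph{The conjecture.} The achievability of \eqref{eq:cap}, and its converse except for the middle term in Case 3, are due to Sun and Jafar \cite[Theorem 1]{SJ}. The middle term is the one that is active in the range \eqref{eq:open}, and its optimality is their conjecture. When $N_B=K_B$ it reduces to a bound of \cite{GHW}. At $\lambda_M=0$, the bounds \eqref{b:cut}, \eqref{b:inf}, \eqref{b:1} become the three terms of Case 3. Hence Theorem \ref{thm:hybrid} shows that the quantum capacity is still \eqref{eq:cap} if a vanishing error is allowed.

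\item \emph{Corner points.} In the coordinates $(\lambda_M,\lambda_0,\lambda_B)$, the region $\cH$ is generated by the origin $O$ and
\begin{align}
P_0&=(K,0,0),&
P_1&=\begin{cases}\big(0,(2K-N)^+,0\big),&\text{Cases 1, 2},\\[2pt] \big(0,\frac{\lambda^*}{2},\frac{K}{2K_B}\big),&\text{Case 3},\end{cases}\label{eq:P01}\\
P_2&=\Big(0,\lambda^*,\frac{N-\lambda^*}{N_B}\Big),&
P_3&=\Big(\frac{2KK_B}{N_B},0,\frac{N}{N_B}\Big),\label{eq:P23}
\end{align}
where $P_2,P_3$ occur only in Cases 2 and 3. Each of these points carries only one kind of message. Joint coding of the two messages therefore gains nothing over space-sharing. For $N_B=K_B=1$, Theorem \ref{thm:hybrid} recovers the part of the region of \cite{MW} in which all rates are non-negative.

\item \emph{Precoding.} One way to precode is to protect the decoder's half of the entanglement with a second quantum code, as in the combination codes of \cite{LaiBrun}. Theorem \ref{thm:pre} says that this is optimal. With $E=D_B^+\lambda_B$, the quantum capacity with precoding is
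\begin{align}
\min\{2K-N+E,\ K\}\ \text{ if }2K\ge N,\qquad \min\Big\{E,\ K\frac{N-2K+E}{2N-3K},\ K\Big\}\ \text{ if }2K<N.
\end{align}
Thus in Cases 2 and 3 precoding raises the capacity for large $\lambda_B$ from $\lambda^*$ to $K$. In Case 1 no state of $AB$ helps.

\item \emph{Method.} Averaging entropies over subsets, and applying weak monotonicity to two disjoint sets of $K$ storage systems, are techniques from \cite{GHW,MW}. The concavity in the number of EA systems that we use is an averaged form of \cite[Lemma 1]{SJ}. To obtain \eqref{b:1}, we compare an upper and a lower bound on the entropy of $N-K$ storage systems conditioned on the reference and on \emph{all} EA systems.
\end{enumerate}

\subsection{Translating Coding Schemes into Entropy Profiles}
Let $\Omega=\{R,Q_1,\dots,Q_N,B_1,\dots,B_{N_B}\}$, now regarded as a set of labels. For a real function $h$ on the subsets of $\Omega$, write $h(X|Y)=h(XY)-h(Y)$.

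\begin{definition}[Profile]
A function $h$ with $h(\emptyset)=0$ is a \emph{profile} for $(N,K,N_B,K_B)$ with rates $(\lambda_M,\lambda_0,\lambda_B)$ if the following hold for all pairwise disjoint $X,Y,Z\subseteq\Omega$ and all $n,t,\cK,\cK_B$.
\begin{enumerate}
\item[(A1)] $h(X|YZ)\le h(X|Y)$.
\item[(A2)] $h(X|Y)+h(X|Z)\ge0$.
\item[(A3)] $h(R)=\lambda_0$, $\ h(Q_n)\le1$, $\ h(B_t)\le\lambda_B$.
\item[(A4)] $h(R|B)=\lambda_0$.
\item[(A5)] $h(R|Q_{\cK}B_{\cK_B})=-\lambda_0$.
\item[(A6)] $h(Q_{\cK}|B_{\cK_B})\le K-\lambda_M$.
\end{enumerate}
It is a \emph{product profile} if in addition
\begin{enumerate}
\item[(A7)] $h(B)=\sum_t h(B_t)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:transfer}
\begin{enumerate}
\item[(a)] If $(\lambda_M,\lambda_0,\lambda_B)\in\cC_P^v$, there is a profile with rates $(\lambda_M,\lambda_0',\lambda_B)$ for some $\lambda_0'\ge\lambda_0$. If the triple lies in $\cC_H^v$, this can be taken to be a product profile.
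\item[(b)] Every feasible $\CSSRA$ scheme with rates $(\lambda_0,\lambda_B)$ yields a product profile with rates $(0,\lambda_0,\lambda_B)$.
\end{enumerate}
\end{theorem}

By part (b), any quantum converse derived from (A1)--(A7) also holds for all classical codes, including nonlinear ones. For such converses this provides the translation asked for in \cite[Section VII]{SJ}. The profile in (b) is the connectivity function of the entropy polymatroid of the code, a standard object in matroid theory \cite{Oxley}. Set functions obeying the quantum entropy inequalities are studied in \cite{Pippenger}, and Mat\'u\v{s} \cite{Matus} relates them to polymatroids and to secret sharing.

\section{Examples}
\subsection{$(N,K,N_B,K_B)=(3,1,3,2)$: Proof of Converse $7\lambda_0\le1+3\lambda_B$}
Consider a zero-error scheme with no classical message, and divide all entropies by $\kappa$. Let $u\le1$ be the average of $H(Q_n)$ over $n$. Let $g_j$ and $f_j$ be the averages of $H(Q_n|B_{\cJ})$ and $H(Q_n|RB_{\cJ})$ over all $n$ and all $\cJ$ of size $j$.

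One storage system with one EA system is independent of $R$, and one storage system with two EA systems recovers the message. So $f_1=g_1$ and $f_2=g_2-2\lambda_0\le f_1-2\lambda_0$. Since $R,B_1,B_2,B_3$ are independent, strong subadditivity gives $f_3-f_2\le f_2-f_1$. Therefore
\begin{align}
f_3\le f_1-4\lambda_0\le u-4\lambda_0.
\end{align}
Next apply weak monotonicity to $X=RBQ_1$, $Y=Q_2$, $Z=Q_3$, followed by strong subadditivity:
\begin{align}
H(Q_2)+H(Q_3)&\le H(RBQ_1Q_2)+H(RBQ_1Q_3)\notag\\
&\le2H(RB)+2H(Q_1|RB)+H(Q_2|RB)+H(Q_3|RB).
\end{align}
Averaging over permutations of the storage systems yields
\begin{align}
u\le\lambda_0+3\lambda_B+2f_3\le3\lambda_B+2u-7\lambda_0 .
\end{align}
Hence $7\lambda_0\le u+3\lambda_B\le1+3\lambda_B$, and $\lambda_0=1/2$ requires $\lambda_B\ge5/6$. With precoding, by contrast, Theorem \ref{thm:pre} shows that $\lambda_B=1/2$ suffices.

\subsection{$(N,K,N_B,K_B)=(3,1,3,2)$: The Region for Hybrid Messages}
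Here $\lambda^*=1/2$, and the bounds \eqref{b:cut}--\eqref{b:2} read, in order,
\begin{align}
\lambda_0\le\lambda_B,\qquad3\lambda_M+8\lambda_0\le4,\qquad\lambda_M+7\lambda_0\le1+3\lambda_B,\qquad9\lambda_M+23\lambda_0\le9+3\lambda_B.
\end{align}
The second bound confines $(\lambda_M,\lambda_0)$ to the large triangle in Figure \ref{fig:tiles}. Each of the other three gives the least value of $\lambda_B$ on one of the small triangles, where it is attained by space-sharing among the three vertices.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=5cm,y=6.5cm]
\draw[->] (0,0)--(1.55,0) node[right]{$\lambda_M$};
\draw[->] (0,0)--(0,0.58) node[above]{$\lambda_0$};
\draw[thick] (0,0.5)--(1.3333,0);
\draw (0,0.25)--(1,0)--(0,0.5);
\node[below left] at (0,0) {\small $O$};
\node[below] at (0.95,0) {\small $P_0=(1,0,0)$};
\node[below] at (1.42,0) {\small $P_3=(\frac43,0,1)$};
\node[left] at (0,0.25) {\small $P_1=(0,\frac14,\frac14)$};
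\node[left] at (0,0.5) {\small $P_2=(0,\frac12,\frac56)$};
\node at (0.25,0.08) {\small $\cH_{cut}$};
\node at (0.22,0.29) {\small $\cH_1$};
\node at (0.97,0.07) {\small $\cH_2$};
\node at (0.78,0.28) {\small $\cH_\infty$};
\end{tikzpicture}
\caption{Projection of $\cH$ onto the $(\lambda_M,\lambda_0)$ plane for $(N,K,N_B,K_B)=(3,1,3,2)$. Each small triangle is labelled by the bound that determines the least $\lambda_B$ on it.}
\label{fig:tiles}
\end{figure}

\section{Proof of Theorem \ref{thm:transfer}}
\subsection{Quantum Schemes}
Take a scheme, possibly with precoded EA, with error at most $\delta\le1/8$. In this paragraph and the next, $\lambda_M,\lambda_0,\lambda_B$ are the rates of this scheme. Consider the state after encoding, with $M$ uniform and $RQ_0$ maximally entangled, and put
\begin{align}
h(X)=H(X|M)/\kappa,\qquad X\subseteq\Omega.
\end{align}
As $M$ is classical, $h$ is an average of von Neumann entropy functions, so (A1) and (A2) hold. The encoder does not act on $RB$. For every $m$, therefore, $R$ is maximally mixed and in a product state with $B$, and the state of $B$ does not depend on $m$. This and the size constraints give (A3) and (A4), and also (A7) when the EA is not precoded.

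Fix $T=Q_{\cK}B_{\cK_B}$, and let $\eta$ be the binary entropy of $\delta$ in bits. The decoded state of $R\widehat Q_0$ has overlap at least $1-\delta$ with $\Phi$, so the quantum Fano inequality gives $H(R\widehat Q_0)\le2\delta\kappa\lambda_0+\eta$. By strong subadditivity, data processing and the Araki--Lieb inequality,
\[
H(R|TM)\le H(R|T)\le H(R|\widehat Q_0)\le2H(R\widehat Q_0)-H(R).
\]
Also $h(R|T)\ge-h(R)$ by (A2). Hence
\begin{align}
-\lambda_0\le h(R|T)\le-(1-4\delta)\lambda_0+2\eta.\label{eq:fano1}
\end{align}
Since $\Pr(\widehat M\ne M)\le\delta$ and $M$ is independent of $B$, Fano's inequality and data processing give
\begin{align}
(1-\delta)\kappa\lambda_M-\eta\le I(M;T)=I(M;Q_{\cK}|B_{\cK_B})\le\kappa K-\kappa\,h(Q_{\cK}|B_{\cK_B}).\label{eq:fano2}
\end{align}

Now let $(\lambda_M,\lambda_0,\lambda_B)\in\cC_P^v$, and take schemes $\mathfrak S$ satisfying \eqref{eq:ach} with $\delta\to0$. We have $h(R|T)\ge-h(T)\ge-K-K_B\lambda_B(\mathfrak S)$, so \eqref{eq:fano1} shows that $\lambda_0(\mathfrak S)$ stays bounded. All values of $h$ are then bounded, and along a subsequence the functions $h$ converge. Let $\lambda_0'\ge\lambda_0$ be the limit of $h(R)$. The limit function satisfies (A1)--(A4) with rates $(\lambda_M,\lambda_0',\lambda_B)$, and it satisfies (A7) if the schemes are not precoded. It satisfies (A5) by \eqref{eq:fano1} and (A6) by \eqref{eq:fano2}. This proves (a).

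\subsection{Classical Schemes}
Identify the label $R$ with $Y_0$, the label $Q_n$ with $Y_n$, and the label $B_t$ with the variable $B_t$. Writing $X^c=\Omega\setminus X$ and using Shannon entropies, put
\begin{align}
h(X)=\frac{I(X;X^c)}{\kappa}=\frac{H(X)+H(X^c)-H(\Omega)}{\kappa}.
\end{align}
Both $H(X)$ and $H(X^c)$ are submodular functions of $X$, so $h$ is submodular, which is (A1). Moreover $h(X)=h(X^c)$. For disjoint $X,Y,Z$, the sets $XY$ and $(XZ)^c$ have intersection $Y$ and union $Z^c$. Hence
\[
h(XY)+h(XZ)=h(XY)+h\big((XZ)^c\big)\ge h(Y)+h(Z^c)=h(Y)+h(Z),
\]
which is (A2). Next, $h(Q_n)\le H(Y_n)/\kappa\le1$, and with (A1) this gives (A6) for $\lambda_M=0$.

By \eqref{c:rec} and \eqref{c:dec}, $Y_{[N]}$ determines $B$ and $Y_0$. So $h(X)=H(X)/\kappa$ for every $X\subseteq RB$. As $Y_0,B_1,\dots,B_{N_B}$ are independent and uniform, the rest of (A3), as well as (A4) and (A7), follow. Finally, let $T=Y_{\cK}B_{\cK_B}$ and $U=Y_{[N]\setminus\cK}B_{[N_B]\setminus\cK_B}$. By \eqref{c:dec} and \eqref{c:sec},
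\[
\kappa\,h(R|T)=H(Y_0T)+H(U)-H(T)-H(Y_0U)=H(Y_0|T)-H(Y_0|U)=-\kappa\lambda_0 .
\]
This is (A5), and (b) is proved.\hfill\qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:hybrid} and \ref{thm:pre}}\label{sec:proofs}
\subsection{Converse Proof for Product Profiles}\label{sec:conv}
For any profile, (A1) and (A2) imply that $h$ is non-negative and subadditive, and that $|h(X|Y)|\le h(X)$ for disjoint $X,Y$. In particular,
\begin{align}
h(RB)\le\lambda_0+N_B\lambda_B.\label{eq:RB}
\end{align}
They also imply
\begin{align}
h(R|Q_{\cI}B_{\cJ})=\begin{cases}
-\lambda_0,&|\cI|\ge K\text{ and }|\cJ|\ge K_B,\\
\lambda_0,&|\cI|\le L\text{ and }|\cJ|\le L_B,\\
\lambda_0,&\cI=\emptyset.
\end{cases}\label{eq:access}
\end{align}
Indeed, the left side always lies in $[-\lambda_0,\lambda_0]$. The first line then follows from (A1) and (A5), and the third from (A1) and (A4). In the second line, $Q_{\cI}B_{\cJ}$ is disjoint from some $Q_{\cK}B_{\cK_B}$, so (A2) and (A5) apply.

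For $0\le i\le N$ and $0\le j\le N_B$, define
\begin{align}
G(i,j)=\mathbb E\,h(Q_{\cI}|B_{\cJ}),\qquad F(i,j)=\mathbb E\,h(Q_{\cI}|RB_{\cJ}),
\end{align}
where $\mathbb E$ is the average over all $\cI\subseteq[N]$ of size $i$ and all $\cJ\subseteq[N_B]$ of size $j$. By (A6),
\begin{align}
g\triangleq G(K,K_B)\le K-\lambda_M.\label{eq:g}
\end{align}

\begin{lemma}\label{lem:FG}
For a product profile, the following hold.
\begin{enumerate}
\item[(i)] $F(i,j)=G(i,j)-2\lambda_0$ if $i\ge K$ and $j\ge K_B$, while $F(i,j)=G(i,j)$ if $i\le L$ and $j\le L_B$.
\item[(ii)] $F$ and $G$ are concave in $i$ and vanish at $i=0$. Hence $F(i,j)/i$ and $G(i,j)/i$ are non-increasing in $i\ge1$.
\item[(iii)] $F$ and $G$ are non-increasing and concave in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h(Q_{\cI}|B_{\cJ})-h(Q_{\cI}|RB_{\cJ})=h(R|B_{\cJ})-h(R|Q_{\cI}B_{\cJ})$, so (i) follows from \eqref{eq:access}.

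For (ii), which is Han's argument \cite{Han}, note that $G(i+1,j)-G(i,j)$ is the average of $h(Q_n|Q_{\cI}B_{\cJ})$ over $|\cI|=i$, $|\cJ|=j$ and $n\notin\cI$. By (A1) this is non-increasing in $i$. The same holds with $R$ added to the conditioning.

For (iii), monotonicity is (A1). By (A4) and (A7), $h(RB)$ is the sum of the values of $h$ on the elements of $RB$. Subadditivity then forces the same for every subset of $RB$. So $h(B_t|RB_{\cJ})=h(B_t)$ for $t\notin\cJ$, and
\[
F(i,j+1)-F(i,j)=\mathbb E\big[h(B_t|RQ_{\cI}B_{\cJ})-h(B_t)\big],
\]
where the average is over $|\cI|=i$, $|\cJ|=j$ and $t\notin\cJ$. The average of the first term is non-increasing in $j$ by (A1), and that of the second does not depend on $j$. The same holds without $R$.
\end{proof}

\begin{lemma}\label{lem:bounds}
If $D_B>0$, the rates of every product profile satisfy \eqref{b:cut}, \eqref{b:inf} and \eqref{b:2}. If also $2K<N$, they satisfy \eqref{b:1}.
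\end{lemma}

The proof occupies the next three parts.

\subsubsection{Proof of $\cH_1$ Bound}
Here $K<L$. Put $\mu=\lambda_0/D_B$. By Lemma \ref{lem:FG}(i) and (iii),
\begin{align}
F(K,L_B)=G(K,L_B)\ge g,\qquad F(K,K_B)=g-2\lambda_0 .
\end{align}
So the concave function $F(K,\cdot)$ has average slope at most $-2\mu$ on the interval $[L_B,K_B]$, whose length is $D_B$. Its slope is then at most $-2\mu$ on $[K_B,N_B]$, whose length is $L_B$. Thus
\[
F(K,N_B)\le g-2\lambda_0-2\mu L_B=g-2\mu K_B .
\]
By Lemma \ref{lem:FG}(ii),
\begin{align}
F(L,N_B)\le\frac LK\,F(K,N_B)\le\frac LK\,(g-2\mu K_B).\label{eq:upper}
\end{align}

For a lower bound, partition $[N]$ into $\cK$, $\cK'$ and a set $\cI$ of size $N-2K$. Axiom (A2) with $X=RBQ_{\cI}$, $Y=Q_{\cK}$, $Z=Q_{\cK'}$ states that
\begin{align}
h(RBQ_{\cI\cup\cK})+h(RBQ_{\cI\cup\cK'})\ge h(Q_{\cK})+h(Q_{\cK'}).
\end{align}
Both $\cI\cup\cK$ and $\cI\cup\cK'$ have size $L$. Averaging over all partitions gives $F(L,N_B)+h(RB)\ge G(K,0)$. Since $G(K,0)\ge g$, \eqref{eq:RB} yields
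\begin{align}
F(L,N_B)\ge g-\lambda_0-N_B\lambda_B=(g-2\mu K_B)-N_B(\lambda_B-\mu),\label{eq:lower}
\end{align}
where we used $\lambda_0=\mu D_B=\mu(2K_B-N_B)$. Comparing \eqref{eq:upper} with \eqref{eq:lower}, and using $L-K=N-2K$, we find
\begin{align}
(N-2K)(2\mu K_B-g)\le KN_B(\lambda_B-\mu).
\end{align}
By \eqref{eq:g}, this implies \eqref{b:1}.

\subsubsection{Proof of $\cH_\infty$ and $\cH_2$ Bounds}
Define $s$ by $Ns=-F(N,N_B)=-h(Q|RB)$. Then $Ns\le h(Q)\le N$, and also $Ns=h(RB)-h(RBQ)\le h(RB)$. By \eqref{eq:RB},
\begin{align}
s\le\min\Big\{1,\ \frac{\lambda_0+N_B\lambda_B}{N}\Big\}.\label{eq:s}
\end{align}
We need three estimates:
\begin{align}
F(\ell,N_B)\ge-\ell s,\qquad G(K,0)\ge Ks,\qquad F(N,0)\ge Ns-2\lambda_0.\label{eq:three}
\end{align}
The first is Lemma \ref{lem:FG}(ii). The second follows from Lemma \ref{lem:FG}(ii) and $G(N,0)=h(Q)\ge Ns$. For the third, (A2) gives $h(Q|R)\ge-h(Q|B)$, and $h(Q|B)=G(N,N_B)=2\lambda_0-Ns$ by Lemma \ref{lem:FG}(i).

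Let $\theta=\ell L_B/(KK_B)$, so that $0\le\theta<1$ and $\lambda^*=K(1-\theta)$. We now use concavity along one coordinate at a time. By Lemma \ref{lem:FG}(i) and (ii), and concavity of $G(K,\cdot)$ on $[0,K_B]$,
\begin{align}
F(\ell,L_B)=G(\ell,L_B)\ge\frac\ell K\,G(K,L_B)\ge\frac{\ell}{K}\Big(\frac{L_B}{K_B}\,g+\frac{D_B}{K_B}\,G(K,0)\Big)\ge\theta g+\frac{\ell D_B}{K_B}\,s .
\end{align}
Since $D_BN_B=K_B^2-L_B^2$, we have $K_B=\frac{L_B}{K_B}L_B+\frac{D_B}{K_B}N_B$. Concavity of $F(\ell,\cdot)$ on $[L_B,N_B]$ therefore gives
\begin{align}
F(\ell,K_B)\ge\frac{L_B}{K_B}F(\ell,L_B)+\frac{D_B}{K_B}F(\ell,N_B)\ge\frac{L_B}{K_B}\,\theta g-\frac{\ell D_B^2}{K_B^2}\,s.\label{eq:Fl}
\end{align}
Concavity of $F(N,\cdot)$ on $[0,N_B]$ gives
\begin{align}
F(N,K_B)\ge\frac{L_B}{N_B}F(N,0)+\frac{K_B}{N_B}F(N,N_B)\ge-\frac{D_B}{N_B}\,Ns-\frac{2L_B}{N_B}\,\lambda_0.\label{eq:FN}
\end{align}
Either $\ell=K$ or $N=K+\ell$, so in both cases $(K-\ell)N=K^2-\ell^2$. Hence $K=\frac\ell K\,\ell+\frac{K-\ell}{K}N$. Concavity of $F(\cdot,K_B)$, with \eqref{eq:Fl} and \eqref{eq:FN}, gives
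\begin{align}
g-2\lambda_0=F(K,K_B)&\ge\frac\ell K\,F(\ell,K_B)+\frac{K-\ell}{K}\,F(N,K_B)\notag\\
&\ge\theta^2g-\Big(\frac{\ell^2D_B^2}{KK_B^2}+\frac{(K^2-\ell^2)D_B}{KN_B}\Big)s-\frac{2(K-\ell)L_B}{KN_B}\,\lambda_0.\label{eq:combine}
\end{align}
The coefficients simplify, using $D_BN_B=K_B^2-L_B^2$ again:
\[
\frac{\ell^2D_B^2}{KK_B^2}+\frac{(K^2-\ell^2)D_B}{KN_B}=\frac{KD_B}{N_B}(1-\theta^2),\qquad
1-\frac{(K-\ell)L_B}{KN_B}=\frac{K_B}{N_B}(1+\theta).
\]
So \eqref{eq:combine} is the inequality
\begin{align}
(1-\theta^2)\Big(g+\frac{KD_B}{N_B}\,s\Big)\ge\frac{2K_B}{N_B}(1+\theta)\lambda_0 .
\end{align}
Multiply by $N_B/\big(2KK_B(1-\theta^2)\big)$ and use \eqref{eq:g} to obtain
\begin{align}
\frac{\lambda_0}{\lambda^*}+\frac{N_B\lambda_M}{2KK_B}\le\frac{N_B+D_Bs}{2K_B}.
\end{align}
As $N_B+D_B=2K_B$, the two bounds on $s$ in \eqref{eq:s} give \eqref{b:inf} and \eqref{b:2}.

\subsubsection{Proof of $\cH_{cut}$ Bound}
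Choose $\cK,\cK'$ with $|\cK\cap\cK'|=K-\ell$, which is possible since $K+\ell\le N$. Choose $\cK_B,\cK_B'$ with $|\cK_B\cap\cK_B'|=D_B$. Let
\[
X=Q_{\cK\cap\cK'}B_{\cK_B\cap\cK_B'},\qquad Y=Q_{\cK\setminus\cK'}B_{\cK_B\setminus\cK_B'},\qquad Z=Q_{\cK'\setminus\cK}B_{\cK_B'\setminus\cK_B}.
\]
The set $Y$ has $\ell$ storage systems and $L_B$ EA systems. By \eqref{eq:access},
\[
h(X|RY)=h(X|Y)+h(R|XY)-h(R|Y)=h(X|Y)-2\lambda_0 .
\]
Since $h(X|RY)+h(X|Z)\ge0$, we get $2\lambda_0\le h(X|Y)+h(X|Z)$. By the chain rule,
\[
h(X|Y)=h(B_{\cK_B\cap\cK_B'}|Y)+h(Q_{\cK}|B_{\cK_B})-h(Q_{\cK\setminus\cK'}|B_{\cK_B}),
\]
and the first term is at most $D_B\lambda_B$. The same holds for $h(X|Z)$ with primed and unprimed sets exchanged. Averaging over all choices and applying Lemma \ref{lem:FG}(ii), we obtain
\begin{align}
\lambda_0\le D_B\lambda_B+g-G(\ell,K_B)\le D_B\lambda_B+\frac{K-\ell}{K}\,g .
\end{align}
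By \eqref{eq:g}, this implies \eqref{b:cut}. The proof of Lemma \ref{lem:bounds} is complete.\hfill\qed

\subsection{Converse Proof for General Profiles}
The next lemma does not assume (A7). It covers both precoded EA and Case 1.

\begin{lemma}\label{lem:reduce}
If there is a profile for $(N,K,N_B,K_B)$ with rates $(\lambda_M,\lambda_0,\lambda_B)$, then there is a product profile for $(N,K,1,1)$ with rates $(\lambda_M,\lambda_0,D_B^+\lambda_B)$.
\end{lemma}

\begin{proof}
Choose $\cK_B,\cK_B'$ with $|\cK_B\cap\cK_B'|=D_B^+$. Put $\widetilde B=B_{\cK_B\cap\cK_B'}$, $U=B_{\cK_B\setminus\cK_B'}$ and $U'=B_{\cK_B'\setminus\cK_B}$. Regard $\widetilde B$, which may be empty, as a single EA system. On subsets of $\{R,Q_1,\dots,Q_N,\widetilde B\}$ define
\begin{align}
\widetilde h(X)=\tfrac12\big[h(X|U)+h(X|U')\big].
\end{align}
Then $\widetilde h(X|Y)=\frac12[h(X|YU)+h(X|YU')]$, so (A1) is inherited from $h$. Because $U$ and $U'$ are disjoint,
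\[
2\widetilde h(X|Y)+2\widetilde h(X|Z)=\big[h(X|YU)+h(X|ZU')\big]+\big[h(X|YU')+h(X|ZU)\big]\ge0,
\]
which is (A2). We have $\widetilde h(Q_n)\le1$ and $\widetilde h(\widetilde B)\le D_B^+\lambda_B$ by (A1) and (A3). The third line of \eqref{eq:access} gives $\widetilde h(R)=\widetilde h(R|\widetilde B)=\lambda_0$. So (A3) and (A4) hold. Axioms (A5) and (A6) hold because $\widetilde BU=B_{\cK_B}$ and $\widetilde BU'=B_{\cK_B'}$. With a single EA system, (A7) is trivial.
\end{proof}

Suppose that $D_B\le0$. Lemmas \ref{lem:reduce} and \ref{lem:bounds} show that for any profile, the triple $(\lambda_M,\lambda_0,0)$ satisfies \eqref{b:cut} and \eqref{b:2} with $N_B=K_B=1$. These read
\begin{align}
\lambda_0\le(2K-N)^+\Big(1-\frac{\lambda_M}{K}\Big),\qquad\lambda_M\le K-\Big(2-\frac KN\Big)\lambda_0\le K.\label{eq:case1}
\end{align}
So in Case 1 the rates of every profile lie in $\cH$. Together with Lemma \ref{lem:bounds}, this shows that
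\begin{align}
\text{in all three cases, the rates of every product profile lie in }\cH.\label{eq:allcases}
\end{align}
The region $\cH$ is closed. It is also preserved when $\lambda_0$ is lowered to any non-negative value. For \eqref{b:2} this holds because $1/\lambda^*\ge1/N>D_B/(2K_BN)$, and for the other bounds it is clear.

\subsection{Achievability Proof of $\cH$}\label{sec:ach}
Fix a sufficiently large prime $q$. In the schemes below, every system consists of a whole number of $q$-dimensional qudits.

\subsubsection{Achievability of the Corner Points}
We use two known results, each valid for all sufficiently large primes $q$.
\begin{itemize}
\item For $n/2<k\le n$, there is a quantum MDS code that encodes $2k-n$ qudits into $n$ qudits, such that any $k$ of them allow perfect recovery \cite{GBR}.
\item There are zero-error schemes with no classical message whose rates are exactly $P_2$ in Cases 2 and 3, and exactly $P_1$ in Case 3. These are the linear codes of \cite[Section VI-B]{SJ}, lifted to quantum codes by \cite[Theorem 2]{SJ}.
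\end{itemize}
The first result gives $P_1$ in Cases 1 and 2, where $P_1=O$ unless $2K>N$. The point $P_0$ is achieved by storing a codeword of an $[N,K]$ Reed--Solomon code in the computational basis.

For $P_3$ we use superdense coding \cite{BW}, as is done in \cite{Yao} for EA that is never erased. Let $\kappa=N_B$, and let each $A_tB_t$ consist of $N$ maximally entangled qudit pairs $A_{t,n}B_{t,n}$, $n\in[N]$. Encode $2KK_B$ symbols of $\mathbb F_q$ into two codewords $(x_{t,n})$ and $(z_{t,n})$ of an $[NN_B,KK_B]$ Reed--Solomon code. Apply the generalized Pauli operator $\mathsf X^{x_{t,n}}\mathsf Z^{z_{t,n}}$ to $A_{t,n}$, and set $Q_n=(A_{1,n},\dots,A_{N_B,n})$. The decoder holds both halves of the $KK_B$ pairs with $(t,n)\in\cK_B\times\cK$. Bell measurements reveal the corresponding coordinates of both codewords, and hence the message. The rates are $\lambda_M=2KK_B/N_B$ and $\lambda_B=N/N_B$.

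\subsubsection{Space-sharing}
Run $r_i$ copies of a scheme $\mathfrak S_i$ in parallel, for each $i$ in a finite set. The result is a zero-error scheme whose rate triple is the convex combination of those of the $\mathfrak S_i$, with weights proportional to $r_i\kappa(\mathfrak S_i)$. So $\cC_H$ contains the convex hull of $O$ and the corner points. In Case 1, the pairs $(\lambda_M,\lambda_0)$ allowed by $\cH$ form the triangle $OP_0P_1$, whose vertices need no EA. Hence $\cH\subseteq\cC_H$ in Case 1.

In Cases 2 and 3, project onto the $(\lambda_M,\lambda_0)$ plane. By \eqref{b:inf}, the projection of $\cH$ lies in the triangle $OP_2P_3$. The projection of $P_0$ lies on the side $OP_3$, since $2K_B>N_B$. The projection of $P_1$ lies on the side $OP_2$, since $K-\ell\le\lambda^*$. The triangle is therefore covered by the three smaller triangles below (see Figure \ref{fig:tiles}).
\begin{center}
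\begin{tabular}{c|c|c}
Triangle & Case 2 & Case 3\\ \hline
$OP_0P_1$ & $\lambda_B\ge0$ & \eqref{b:cut}\\
$P_0P_1P_2$ & \eqref{b:cut} & \eqref{b:1}\\
$P_0P_2P_3$ & \eqref{b:2} & \eqref{b:2}
\end{tabular}
\end{center}
Each listed constraint holds with equality at all three vertices of its triangle, as one checks by substituting \eqref{eq:P01} and \eqref{eq:P23}. For this check, note that $\lambda_0+N_B\lambda_B=N$ at $P_2$ and $P_3$. Also, $P_2$ has $\lambda_B=L/K_B$ in Case 2, while in Case 3 it has $\lambda_0=KD_B/K_B$ and $\lambda_B=(N-2K)/N_B+K/K_B$.

Each listed constraint can be written as $\lambda_B\ge a(\lambda_M,\lambda_0)$ with $a$ affine. Given $(\lambda_M,\lambda_0,\lambda_B)\in\cH$, write $(\lambda_M,\lambda_0)$ as a convex combination of the projected vertices of a small triangle containing it. The same combination of the vertices themselves is $(\lambda_M,\lambda_0,a(\lambda_M,\lambda_0))$. This point lies in $\cC_H$, and its last coordinate is at most $\lambda_B$. Hence $\cH\subseteq\cC_H$.

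\subsection{The Capacity Regions}
\subsubsection{Proof of Theorem \ref{thm:hybrid}}
Theorem \ref{thm:transfer}(a) and \eqref{eq:allcases} give $\cC_H^v\subseteq\cH$, since $\cH$ is preserved when $\lambda_0$ is lowered. Section \ref{sec:ach} gives $\cH\subseteq\cC_H\subseteq\cC_H^v$.\hfill\qed

\subsubsection{Proof of Theorem \ref{thm:main}}
If $(\lambda_0,\lambda_B)\in\cC_Q$, then $(0,\lambda_0,\lambda_B)\in\cH$ by Theorem \ref{thm:hybrid}. The same holds for the rates of every feasible classical scheme, by Theorem \ref{thm:transfer}(b) and \eqref{eq:allcases}. At $\lambda_M=0$, the bounds \eqref{b:cut} and \eqref{b:inf} become $\lambda_0\le(2K-N)^++D_B^+\lambda_B$ and $\lambda_0\le\lambda^*$, while \eqref{b:1} becomes
\[
\lambda_0\big(2K_B(N-2K)+KN_B\big)\le KD_B(N-2K+N_B\lambda_B).
\]
Thus $\lambda_0\le C(\lambda_B)$. As $C$ is continuous and non-decreasing, this inequality holds on all of $\cC_Q$ and $\cC$. Conversely, \cite[Theorem 1]{SJ} states that both regions contain every non-negative pair with $\lambda_0\le C(\lambda_B)$.\hfill\qed

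\subsubsection{Proof of Theorem \ref{thm:pre}}
Let $(\lambda_M,\lambda_0,\lambda_B)\in\cC_P^v$. Theorem \ref{thm:transfer}(a), Lemma \ref{lem:reduce} and \eqref{eq:allcases} show that $(\lambda_M,\lambda_0,D_B^+\lambda_B)$ lies in the region $\cH$ for $(N,K,1,1)$, which is $\cC_H(N,K,1,1)$.

Conversely, suppose that $(\lambda_M,\lambda_0,D_B^+\lambda_B)\in\cC_H(N,K,1,1)$. If $D_B\le0$, the triple satisfies \eqref{eq:case1}, so it lies in $\cC_H\subseteq\cC_P$ by Case 1 of Theorem \ref{thm:hybrid}. If $D_B>0$, take any of the schemes of Section \ref{sec:ach} for $(N,K,1,1)$, with rates $(\lambda_M',\lambda_0',E)$, and run $D_B$ copies of it in parallel. The decoder's half of the entanglement then consists of $\kappa E$ blocks of $D_B$ qudits. Before the messages arrive, encode each block with the quantum MDS code for $(n,k)=(N_B,K_B)$, and place the $t$-th qudit of each encoded block in $B_t$. From any $K_B$ EA systems the decoder restores its half of the entanglement exactly, and then applies the original decoders. Each $B_t$ has $\kappa E$ qudits and each storage system has $\kappa D_B$, so this precoded scheme has rates $(\lambda_M',\lambda_0',E/D_B)$. The schemes of Section \ref{sec:ach} achieve all of $\cC_H(N,K,1,1)$, so $(\lambda_M,\lambda_0,\lambda_B)\in\cC_P$.\hfill\qed

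\section{Conclusion}
The capacities of $\QSEA$ and $\CSSRA$ coincide for all parameters, and they equal the inner bound of Sun and Jafar. The same converse argument determines the capacity region for hybrid messages, with or without precoding, for zero or vanishing error. Several related questions are not addressed here.
\begin{enumerate}
\item Our bounds hold for every $q$ and $\kappa$, but the matching codes use large systems. The best rates for a prescribed small dimension remain unknown.
\item All storage systems have one size, and all EA systems have one size. With unequal sizes, averaging over subsets may no longer give tight bounds.
\item The region of \cite{MW} also covers negative net rates, which model noiseless side channels. Its counterpart for erasure-prone EA would extend Theorem \ref{thm:hybrid} beyond the non-negative orthant.
\end{enumerate}

\end{document}
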